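\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Densely locally minimal groups via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group is densely locally minimal when each of its dense subgroups is locally minimal. Xi, Dikranjan, Shlossberg and Toller showed that the compact abelian groups with this property are exactly those that are Lie groups or contain an open copy of the $p$-adic integers $\Z_p$. We give a short proof of their theorem. One application of the Baire category theorem, together with elementary duality, replaces the splitting theorem, the dense free subgroups, the dimension theory and the special cases of the original argument. Their results on connected locally compact abelian groups and on densely minimal abelian groups, which include Prodanov's characterization of $\Z_p$, follow in a few lines.
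\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff topological group $(G,\tau)$ is \emph{minimal} when $\tau$ is the only Hausdorff group topology on $G$ contained in $\tau$. The notion is due to Do\"{\i}tchinov \cite{Doitch} and Stephenson \cite{S71}, and \cite{DPS} is a general reference. Compact groups are minimal, and Stephenson found a partial converse.

\begin{fact}\cite[Theorem 1]{S71}\label{fact:step}
If a locally compact abelian group is minimal, then it is compact.
\end{fact}

Following Morris and Pestov \cite{MP}, one calls $(G,\tau)$ \emph{locally minimal} if some $\tau$-neighborhood of the identity fails to be a neighborhood of the identity in every strictly coarser Hausdorff group topology. Minimal groups and locally compact groups have this property, but their subgroups may lose it. This led to the next definition.

\begin{definition}\cite{HMG,XDST}
A topological group is \emph{hereditarily (locally) minimal} when all its subgroups are (locally) minimal, and \emph{densely (locally) minimal} when all its dense subgroups are.
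\end{definition}

Prodanov \cite{P} characterized the groups $\Z_p$ as the infinite hereditarily minimal compact abelian groups. Xi, Dikranjan, He and Xiao \cite{DHXX} obtained a local version, which contains the equivalence of (a) and (c) below. The main theorem of Xi, Dikranjan, Shlossberg and Toller \cite{XDST} adds condition (b).

\begin{theoremA}[\cite{XDST}]
Let $K$ be a compact abelian group. The following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is hereditarily locally minimal;
\item $K$ is densely locally minimal;
\item $K$ is a Lie group, or some open subgroup of $K$ is isomorphic to $\Z_p$ for a prime $p$.
\end{enumerate}
\end{theoremA}

The purpose of this paper is to give a simpler proof of Theorem A. The only earlier proof known to us is the one in \cite{XDST}. It splits $K$ into a bounded and a w-divisible factor by \cite{DAG2}, and takes a dense free subgroup of the second factor from \cite{DAG}. It then studies a profinite subgroup whose quotient is a power of the circle. This requires separate counterexamples for infinite powers of finite cyclic groups, for $\Z_p^2$ and for $\Z_p\times\Z_q$, a counting argument in $\Z_p^\kappa$, and a last case settled with monothetic groups and dimension theory. The equivalence of (a) and (c) is quoted from \cite{DHXX}.

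None of these ingredients is needed here. Call a closed subgroup \emph{thin} if it is finite or the quotient by it is unbounded. In a compact metrizable abelian group, Baire's theorem produces a dense subgroup that trivially meets almost all terms of any given sequence of thin subgroups shrinking to $0$. So (b) forbids arbitrarily small non-trivial thin subgroups, and (c) can be read off from this. A short duality lemma takes care of metrizability. From the theory of locally minimal groups we use only the standard criterion for dense subgroups (Fact \ref{fact:crit}), on which \cite{XDST} relies as well.

We also recover the other two theorems of \cite{XDST}.

\begin{theoremB}[\cite{XDST}]
Let $G$ be a connected locally compact abelian group. The following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is hereditarily locally minimal;
\item $G$ is densely locally minimal;
\item $G$ is a Lie group.
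\end{enumerate}
\end{theoremB}

\begin{theoremC}[\cite{XDST}]
Let $K$ be an infinite locally compact abelian group. The following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is hereditarily minimal;
\item $K$ is densely minimal;
\item $K\cong\Z_p$ for a prime $p$.
\end{enumerate}
\end{theoremC}

Several ideas in the proof have precedents. Refuting local minimality by means of a dense subgroup that misses small closed subgroups is the method of \cite{ACDD,DHXX,XDST}. The generic choice of topological generators is classical; see Halmos and Samelson \cite{HS}. The closest relative of Lemma \ref{lem:baire} that we know is a theorem of M\'arquez and Tkachenko \cite{MT}, extended in \cite{HPZ}. There a countable dense subgroup avoids a prescribed subgroup of size less than the continuum, under a hypothesis on the sizes of the multiples $dG$ of the ambient group. The subgroups that we avoid may have the size of the continuum. The duality arguments of Section \ref{sec:pr} are of a standard kind, and Theorem B is deduced from Theorem A as in \cite{XDST}. Our contribution is the observation that thin subgroups account for all the cases at once.

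Theorems A and B are proved in Section \ref{sec:A} and Theorem C in Section \ref{sec:C}. Section \ref{sec:rem} comments on the scope of the method.

\section{Notation and preliminary results}\label{sec:pr}

We write $\N$ for the non-negative integers, $\N_+$ for the positive integers and $\T$ for the circle group. Abelian groups are written additively. For $d\in\Z$ we put $dG=\{dx:x\in G\}$, and $G$ is \emph{unbounded} if $mG\neq\{0\}$ for all $m\in\N_+$. Topological groups are Hausdorff, and isomorphisms between them are topological. The Pontryagin dual of $K$ is $\widehat K$.

Recall that the non-trivial closed subgroups of $\Z_p$ are the groups $p^k\Z_p$ with $k\in\N$, each of which is open and isomorphic to $\Z_p$. Recall also that a Lie group has a neighborhood of the identity containing no non-trivial subgroup.

\begin{definition}\cite{ACDD,P,S71}
A subgroup $H$ of a topological abelian group $G$ is \emph{locally essential} if there is a neighborhood $V$ of $0$ such that $H\cap N\ne\{0\}$ whenever $N\subseteq V$ is a non-trivial closed subgroup of $G$. It is \emph{essential} if one can take $V=G$.
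\end{definition}

We need the two criteria for dense subgroups in the following form.

\begin{fact}\label{fact:crit}
Let $G$ be a locally compact abelian group with a dense subgroup $H$.
\begin{enumerate}
\item \cite[Theorem 3.5 and Corollary 3.7(b)]{ACDD} $H$ is locally minimal exactly when it is locally essential in $G$.
\item \cite{P,S71} For compact $G$, the group $H$ is minimal exactly when it is essential in $G$.
\end{enumerate}
\end{fact}

The next fact lists what we use from duality theory; see \cite[\S 24]{HR}.

\begin{fact}\label{fact:dual}
Let $K$ be a compact abelian group.
\begin{enumerate}
\item $K$ is metrizable if and only if $\widehat K$ is countable, and $K$ is a Lie group if and only if $\widehat K$ is finitely generated.
\item Characters of closed subgroups extend to $K$. For $A\leq\widehat K$, the annihilator $A^\perp\leq K$ is a closed subgroup with dual $\widehat K/A$, and $K/A^\perp$ has dual $A$.
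\item Every neighborhood of $0$ contains the kernel of a continuous homomorphism $K\to\T^n$ for some $n\in\N$.
\item If $K$ is non-trivial and torsion-free, then it contains a copy of $\Z_p$ for some prime $p$.
\end{enumerate}
\end{fact}

Item (3) follows by compactness, since characters separate points. In (4) the dual is non-trivial and divisible. It is therefore a direct sum of copies of $\Q$ and of Pr\"ufer groups, so it maps onto some Pr\"ufer group $\Z(p^\infty)=\widehat{\Z_p}$, and (2) applies.

The following lemma lets us work with metrizable groups.

\begin{lemma}\label{lem:metr}
Let $K$ be a compact abelian group.
\begin{enumerate}
\item For every closed metrizable subgroup $L$ of $K$, there is a continuous homomorphism of $K$ onto a compact metrizable group that is injective on $L$.
\item If every closed metrizable subgroup of $K$ satisfies condition (c) of Theorem A, then $K$ is metrizable.
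\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the countably many characters of $L$ to $K$. The extensions define a homomorphism $K\to\T^{\N}$ that is injective on $L$, and its image is compact and metrizable.

(2) Suppose that $\widehat K$ is uncountable. The union of a strictly increasing sequence of countable subgroups is a countable subgroup $A\leq \widehat K$ that is not finitely generated. As $\widehat K/A$ is infinite, there is a countable subgroup $B\geq A$ with $B/A$ infinite. Embed $B$ in a countable divisible group $D$. By divisibility, the embedding extends to a homomorphism $\widehat K\to D$. Its image $Y$ is a countable quotient of $\widehat K$ with $A\leq B\leq Y$. Thus $Y=\widehat L$ for a closed metrizable subgroup $L$ of $K$.

Since $Y$ contains $A$, it is not finitely generated, so $L$ is not a Lie group. By hypothesis $L$ has an open subgroup $P\cong\Z_p$. The annihilator $A^\perp\leq L$ is infinite, because $Y/A$ is, so it meets the finite index subgroup $P$ non-trivially. Hence $A^\perp$ is open in $L$. This is impossible, as $L/A^\perp$ has the infinite dual $A$.
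\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\begin{definition}
A closed subgroup $N$ of a compact abelian group $G$ is \emph{thin} in $G$ if $N$ is finite or $G/N$ is unbounded.
\end{definition}

So $N$ fails to be thin precisely when it is infinite and contains $mG$ for some $m\in\N_+$. A thin subgroup of a closed subgroup of $G$ is clearly thin in $G$.

The integers $d$ for which $dG$ is finite form an ideal $e\Z$ of $\Z$. We put
\[
F(G)=eG.
\]
This is a finite subgroup of $G$, and it contains every finite subgroup of the form $dG$. (For bounded $G$, the positive generator $e$ is the essential order of Givens and Kunen \cite{GK}.)

The next lemma is the only construction in the paper.

\begin{lemma}\label{lem:baire}
Let $G$ be a compact metrizable abelian group, and let $\mathcal N$ be a countable family of thin subgroups of $G$, each meeting $F(G)$ trivially. Then $G$ has a countable dense subgroup $H$ with $H\cap N=\{0\}$ for all $N\in\mathcal N$.
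\end{lemma}

\begin{proof}
Let $N\in\mathcal N$, and let $d\in\Z$ be such that $dG$ is infinite. We claim that the closed subgroup
\[
N_d=\{x\in G: dx\in N\}
\]
is nowhere dense. Otherwise it is open, hence of some finite index $m$. Then $N\cap dG$ has index $m$ in $dG$. So $N$ is infinite and contains $mdG$, with $md\neq0$, which contradicts thinness.

Let $\{U_n:n\in\N\}$ be a base of non-empty open sets of $G$. Starting from $H_0=F(G)$, we build an increasing sequence of countable subgroups $H_n$ that meet every $N\in\mathcal N$ trivially. Given $H_n$, consider the countably many sets
\[
\{x\in G: dx+h\in N\},\qquad N\in\mathcal N,\quad h\in H_n,\quad d\in\Z\text{ with $dG$ infinite}.
\]
Each is empty or a coset of $N_d$. By Baire's theorem, some $x_n\in U_n$ belongs to none of them. Put $H_{n+1}=H_n+\langle x_n\rangle$. If an element $dx_n+h$, with $d\in\Z$ and $h\in H_n$, lies in some $N\in\mathcal N$, then $dG$ is finite by the choice of $x_n$. Hence $dx_n\in F(G)\leq H_n$, and so $dx_n+h\in H_n\cap N=\{0\}$. This completes the inductive step.

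The subgroup $H=\bigcup_n H_n$ meets every $U_n$, so it is as required.
\end{proof}

\begin{proposition}\label{prop:nothin}
Let $L$ be a closed metrizable subgroup of a densely locally minimal compact abelian group $K$. Then some neighborhood of $0$ in $L$ contains no non-trivial thin subgroup of $L$.
\end{proposition}

\begin{proof}
Suppose not. As $L$ is metrizable, it has non-trivial thin subgroups $N_i$, $i\in\N$, such that every neighborhood of $0$ in $K$ contains $N_i$ for all large $i$. By Lemma \ref{lem:metr}(1), there is a continuous surjective homomorphism $\pi:K\to G$, injective on $L$, with $G$ compact and metrizable.

Each $\pi(N_i)$ is thin in $\pi(L)$, hence in $G$. Since $F(G)$ is finite and $\pi$ is continuous, we may discard finitely many terms and assume that $\pi(N_i)\cap F(G)=\{0\}$ for all $i$. Lemma \ref{lem:baire} gives a dense subgroup $H$ of $G$ meeting every $\pi(N_i)$ trivially.

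The subgroup $\pi^{-1}(H)$ is dense in $K$, because $\pi$ is open. It meets every $N_i$ trivially, because $\pi$ is injective on $L$. So it is not locally essential in $K$, contrary to Fact \ref{fact:crit}(1).
\end{proof}

\noindent{\bf Proof of Theorem A.}
The implication $(a)\Rightarrow(b)$ is trivial.

\smallskip
$(b)\Rightarrow(c)$: It is enough to show that every closed metrizable subgroup $L$ of $K$ satisfies (c). Indeed, $K$ is then metrizable by Lemma \ref{lem:metr}(2), and we can take $L=K$.

By Proposition \ref{prop:nothin} and Fact \ref{fact:dual}(3), there is a continuous homomorphism $\varphi:L\to\T^n$ whose kernel $M$ contains no non-trivial thin subgroup of $L$. If $M=\{0\}$, then $L$ is a Lie group, so assume that $M\neq\{0\}$.

Finite subgroups are thin, so $M$ is torsion-free. By Fact \ref{fact:dual}(4), it has a subgroup $P\cong\Z_p$. Since $P$ is not thin in $L$, there is $m\in\N_+$ with
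\[
mL\leq P\leq M.
\]
Thus $\varphi(L)$ lies in the finite group $\{t\in\T^n:mt=0\}$, and $M$ is open in $L$. Moreover, $x\mapsto mx$ maps the compact torsion-free group $M$ isomorphically onto a non-trivial closed subgroup of $P$. Therefore $M\cong\Z_p$.

\smallskip
$(c)\Rightarrow(a)$: Let $H\leq K$. By Fact \ref{fact:crit}(1), we must check that $H$ is locally essential in its closure $\overline H$. If $K$ is a Lie group this holds vacuously, since a small neighborhood of $0$ contains no non-trivial subgroup.

Suppose that $P\cong\Z_p$ is open in $K$, and let $N$ be a non-trivial closed subgroup of $\overline H\cap P$. Then $N=p^kP$ for some $k\in\N$. As $P$ is open, $H\cap P$ is dense in the non-trivial group $\overline H\cap P$, so it has an element $h\neq0$. Now $0\neq p^kh\in H\cap N$. Hence the neighborhood $\overline H\cap P$ witnesses local essentiality.
\qed

\bigskip

\noindent{\bf Proof of Theorem B.}
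Again $(a)\Rightarrow(b)$ is trivial, and $(c)\Rightarrow(a)$ follows from Fact \ref{fact:crit}(1) as in the Lie case above.

$(b)\Rightarrow(c)$: By the structure theorem for connected locally compact abelian groups \cite[(9.14)]{HR}, we may write $G=\R^n\times K$ with $K$ compact and connected. If $D$ is a dense subgroup of $K$, then $\R^n\times D$ is dense, hence locally essential, in $G$. Testing this on subgroups of the form $\{0\}\times N$ shows that $D$ is locally essential in $K$. So $K$ is densely locally minimal. Being connected, $K$ has no open copy of $\Z_p$. By Theorem A it is a Lie group, and then so is $G$.
\qed

\section{Dense minimality and hereditary minimality}\label{sec:C}

To pass from Theorem A to Theorem C one only has to exclude torsion, and Lemma \ref{lem:baire} does this too. Prodanov's theorem is not used, so it is reproved along the way.

\medskip

\noindent{\bf Proof of Theorem C.}
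The implication $(a)\Rightarrow(b)$ is trivial.

\smallskip
$(b)\Rightarrow(c)$: The group $K$ is minimal, so it is compact by Fact \ref{fact:step}, and Theorem A applies. Hence $K$ is metrizable, and either it is an infinite compact Lie group, in which case it contains $\T$, or it has an open subgroup $P\cong\Z_p$. In both cases $dK$ is infinite for all $d\ne0$, so $F(K)=\{0\}$.

Let $N$ be a finite subgroup of $K$. By Lemma \ref{lem:baire}, some dense subgroup of $K$ meets $N$ trivially. That subgroup is essential by Fact \ref{fact:crit}(2), so $N=\{0\}$. Thus $K$ is torsion-free, which rules out the Lie case. Multiplication by the index $[K:P]$ now maps $K$ isomorphically onto a non-trivial closed subgroup of $P$, whence $K\cong\Z_p$.

\smallskip
$(c)\Rightarrow(a)$: The trivial subgroup is minimal. If $H\leq\Z_p$ contains some $h\neq0$, then $0\neq p^kh\in H\cap p^k\Z_p$ for every $k\in\N$. So $H$ is essential in $\overline H$, and it is minimal by Fact \ref{fact:crit}(2).
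\qed

\section{Concluding remarks}\label{sec:rem}

\begin{remark}
Neither condition on $\mathcal N$ in Lemma \ref{lem:baire} can be dropped. Let $H$ be a dense subgroup of a compact metrizable abelian group $G$. Then $eH$ is dense in the finite group $F(G)=eG$, so $F(G)\leq H$. For instance, every dense subgroup of $G=\Z/4\Z\times(\Z/2\Z)^{\N}$ contains the thin subgroup $2G$ of order two.

If $G$ is unbounded, then $F(G)=\{0\}$, and a closed subgroup containing $mG$, with $m\in\N_+$, contains the non-trivial subgroup $mH$ of $H$. So in this case the thin subgroups are exactly the closed subgroups that meet some dense subgroup trivially.
\end{remark}

\begin{remark}
When $K$ is metrizable, Lemma \ref{lem:metr} is not needed: one takes $L=G=K$, with $\pi$ the identity. The dense subgroup in the proof of Proposition \ref{prop:nothin} is then countable. Hence a compact metrizable abelian group satisfies the conditions of Theorem A as soon as its countable dense subgroups are locally minimal.
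\end{remark}

Theorem A does not extend to all locally compact abelian groups, by \cite[Example 1.7]{XDST}. In \cite[Question 5.1]{XDST} it is asked whether $(b)\Rightarrow(c)$ in Theorem B holds for non-abelian groups. Our argument does not address this question, since Lemma \ref{lem:baire} depends on writing the elements of $H_{n+1}$ in the form $dx_n+h$.

\end{document}
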